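\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[]{Isometric embeddings and near isometries of spaces of vector-valued Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spaces $\Lip(X,E)$ with the norm $\|\cdot\|_\infty+L(\cdot)$, and treat isometries which are not surjective or not exact. First, we prove a Holszty\'nski theorem for all linear isometric embeddings. If $Y$ is a compact Riemannian manifold, then $\Lip(X)$ embeds isometrically in $\Lip(Y)$ exactly when $X$ is a Lipschitz image of a closed subset of $Y$. For every compact $Y$, the subspaces of $\Lip(Y)$ determine its Hausdorff dimension. Second, we show that $X$ and $E$ can be recovered stably from the unit ball of $\Lip(X,E)$, with no hypothesis on the Banach space $E$. For H\"older maps on a closed manifold, an isomorphism with small bound preserves the diffeomorphism type, whatever the two range spaces are.
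\end{abstract}
\maketitle

\section{Introduction and Main results}

For a compact metric space $(X,d)$ and a Banach space $E$, let $\Lip(X,E)$ consist of the maps $f:X\to E$ for which
\[
L(f)=\sup_{x\neq y}\frac{\|f(x)-f(y)\|}{d(x,y)}
\]
is finite. We give it the sum norm
\[
\|f\|_L=\|f\|_\infty+L(f),
\]
and write $\Lip(X)$ when $E$ is the scalar field.

Rao and Roy \cite{RR} determined the surjective isometries of $\Lip([0,1])$. For general compact spaces this was done by Jarosz and Pathak \cite{JP} and by Hatori and Oi \cite{HO}. Oi \cite{Oi} characterized the hermitian operators on $\Lip(X,E)$, and used them to describe the unital surjective isometries when $E$ is a factor $C^*$-algebra.

These results are counterparts of the Banach--Stone theorem, which has two classical strengthenings. Holszty\'nski \cite{Ho} dropped surjectivity, and Amir \cite{Am} and Cambern \cite{Ca1} allowed the isometry to be approximate. Our aim is to obtain theorems of both kinds for the sum norm. Hermitian operators cannot be transported along such maps. We use instead the fact that $\|\cdot\|_L$ splits into two seminorms only in the obvious ways (Theorem \ref{summand}).

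\subsection{Isometric embeddings}
For the norm $\max\{\|\cdot\|_\infty,L(\cdot)\}$, non-surjective isometries have been described under an additional condition on the image of $1$ \cite{JV}. Some condition is needed there, since with that norm every $\Lip(X)$ embeds isometrically in $\Lip(Y)$ for every infinite $Y$ (see Section \ref{sec:end}). For the sum norm no condition is needed.

\begin{theorem}\label{into}
Let $X,Y$ be infinite compact metric spaces, and let $T:\Lip(X,E)\to\Lip(Y,F)$ be a linear isometry, not necessarily surjective.
\begin{enumerate}
\item There are $\lambda,\mu\in[0,1]$ such that, for all $f$,
\begin{equation}\label{mix}
\begin{split}
\|Tf\|_\infty&=\lambda\|f\|_\infty+\mu L(f),\\
L(Tf)&=(1-\lambda)\|f\|_\infty+(1-\mu)L(f).
\end{split}
\end{equation}
\item If $F$ has no subspace isomorphic to $\ell_\infty$, then $\mu=0$ and $\lambda>0$.
\item Suppose in addition that $F$ is strictly convex, and let $e\in E$ be a unit vector. Then there are a closed set $Z\subset Y$, a Lipschitz surjection $\varphi:Z\to X$ and operators $A_z:E\to F$ with $\|A_z\|=\|A_ze\|=\lambda$ such that
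\[
Tf(z)=A_zf(\varphi(z)),\qquad f\in\Lip(X,E),\ z\in Z.
\]
\end{enumerate}
\end{theorem}

The case $\lambda<1$ does occur. It is the source of the embeddings in the second part of the next theorem. Recall that a metric space is doubling if every ball is covered by a bounded number of balls of half the radius.

\begin{theorem}\label{exist}
Let $X,Y$ be infinite compact metric spaces.
\begin{enumerate}
\item Suppose that $\Lip(X,E)$ is linearly isometric to a subspace of $\Lip(Y,F)$, and that $F$ has no subspace isomorphic to $c_0$. Then $X$ is a countable union of Lipschitz images of subsets of $Y$. In particular, $\dim_HX\le\dim_HY$.
\item Suppose that $X$ or $Y$ is doubling, and that $X$ is a Lipschitz image of a closed set $Z\subset Y$ which omits a non-isolated point of $Y$. Then $\Lip(X,E)$ is linearly isometric to a subspace of $\Lip(Y,E)$ for every separable $E$.
\end{enumerate}
\end{theorem}

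Write $\Lip(X)\hookrightarrow\Lip(Y)$ if there is a linear isometric embedding. For $s>0$ let $C_s$ be $\{0,1\}^{\mathbb N}$ with the metric $2^{-k/s}$, where $k$ is the first place at which two sequences differ.

\begin{cor}\label{dim}
Let $X,Y$ be infinite compact metric spaces.
\begin{enumerate}
\item If $Y$ is a Riemannian manifold, then $\Lip(X)\hookrightarrow\Lip(Y)$ if and only if $X$ is a Lipschitz image of a closed subset of $Y$. If $X$ is also a Riemannian manifold, this means that $\dim X\le\dim Y$.
\item With the convention $\sup\emptyset=0$, we have
\[
\dim_HY=\sup\{s>0:\Lip(C_s)\hookrightarrow\Lip(Y)\}.
\]
\end{enumerate}
\end{cor}

These are strictly isometric phenomena. For any infinite $Y$, every $\Lip(X)$ embeds in $\Lip(Y)$ with distortion arbitrarily close to $1$.

\subsection{Near isometries}
Vector-valued forms of the Amir--Cambern theorem for $C(K,E)$ require a geometric hypothesis on $E$; see \cite{RS} and its references. This cannot be avoided, because $C(K,C(K'))=C(K',C(K))$. The same exchange of variables is isometric for the seminorm $L$ on maps vanishing at a base point. Isomorphisms with small bound between spaces of differentiable functions are the subject of a problem of Jarosz; see \cite{MW}.

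For the sum norm we need no hypothesis on the Banach spaces. We do not even need a linear map: it is enough that the closed unit balls be close in the Gromov--Hausdorff distance $d_{GH}$. Nonlinear results of this kind for scalar $C(K)$-spaces are due to Dutrieux and Kalton \cite{DK}. Below, $d_{BM}$ is the Banach--Mazur distance.

\begin{theorem}\label{stable}
Let $X$ be an infinite compact metric space and let $D,\eta>0$. There is $\varepsilon>0$ such that the following holds for every infinite compact metric space $Y$ with $\diam Y\le D$ and all Banach spaces $E,F$.
\begin{enumerate}
\item If $d_{GH}\bigl(\B(\Lip(X,E)),\B(\Lip(Y,F))\bigr)<\varepsilon$, then $d_{GH}(X,Y)<\eta$ and $d_{GH}(\B(E),\B(F))<\eta$.
\item If $d_{BM}(\Lip(X,E),\Lip(Y,F))<1+\varepsilon$, then $d_{GH}(X,Y)<\eta$ and $d_{BM}(E,F)<1+\eta$.
\end{enumerate}
\end{theorem}

In this generality $X$ and $Y$ need not be homeomorphic, even when $X=[0,1]$. For H\"older maps on manifolds we do obtain a topological conclusion. If $(N,\sigma)$ is a compact metric space and $0<\alpha<1$, put $\Lip_\alpha(N,E)=\Lip((N,\sigma^\alpha),E)$.

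\begin{theorem}\label{diffeo}
Let $M$ be a closed connected Riemannian manifold of positive dimension, let $0<\alpha<1$ and let $D>0$. There is $\varepsilon>0$ with the following property. If $N$ is an infinite compact metric space with $\diam N\le D$, and
\[
d_{BM}(\Lip_\alpha(M,E),\Lip_\alpha(N,F))<1+\varepsilon
\]
for some Banach spaces $E$ and $F$, then $N$ is homeomorphic to $M$. If $N$ is a Riemannian manifold, then it is diffeomorphic to $M$.
\end{theorem}

In Section \ref{sec:sum} we determine the summands of the sum norm. Section \ref{sec:into} treats isometric embeddings. Theorems \ref{stable} and \ref{diffeo} are proved in Sections \ref{sec:stable} and \ref{sec:diffeo}. Section \ref{sec:end} contains examples and open questions.

\subsection{Notations and Remarks}
All Banach spaces are non-zero, and $\B(E)$ is the closed unit ball of $E$. Complex spaces are regarded as real, so our theorems apply to real linear maps. The operators we construct are complex linear when the data are. For a scalar function $\phi$ and $e\in E$, we write $\phi\otimes e$ for the map $x\mapsto\phi(x)e$.

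Let $\cU$ be an ultrafilter on $\mathbb N$. A statement holds \emph{for most $n$} if it holds on a set in $\cU$. Let $X_n$ be compact metric spaces of bounded diameter and let $E_n$ be Banach spaces. Denote the ultraproducts of $X_n$, $E_n$ and $\Lip(X_n,E_n)$ by $\wh X$, $\wh E$ and $\cV$. For $f=(f_n)\in\cV$ and $x=(x_n)\in\wh X$ put
\[
\|f\|_\infty=\lim_\cU\|f_n\|_\infty,\qquad L(f)=\lim_\cU L(f_n),\qquad f(x)=(f_n(x_n))\in\wh E.
\]
Then $\|\cdot\|_\infty$ and $L$ are seminorms whose sum is the norm of $\cV$. We have $\|f\|_\infty=\max_x\|f(x)\|$ and $\|f(x)-f(x')\|\le L(f)d(x,x')$. Moreover, $L(f)=0$ exactly when $f=1\otimes e$ with $e\in\wh E$.

If $X_n=X$ for all $n$, then $\wh X=X$, and the maps $x\mapsto f(x)$ form a dense subspace of $C(X,\wh E)$. A principal ultrafilter gives a single space $\Lip(X,E)$.

\section{A characterization of summands of the sum norm}\label{sec:sum}

We begin with the supremum norm. The following lemma is a version of the classical fact that cross-polytopes of dimension at least three are indecomposable under Minkowski addition.

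\begin{lemma}\label{supnorm}
Let $X$ be a compact metric space with at least three points. If $p,q$ are seminorms on $C(X,E)$ with $p+q=\|\cdot\|_\infty$, then $p=\lambda\|\cdot\|_\infty$ for some $\lambda\in[0,1]$.
\end{lemma}

\begin{proof}
On a convex set where $\|\cdot\|_\infty$ is constant, $p$ is both convex and concave, hence affine. So if $f,g$ have norm one and disjoint supports, then
\[
2p(f)=p(f+g)+p(f-g)=2p(g).
\]

Let $f,f'$ have norm one and vanish on non-empty open sets $O,O'$. Since $X$ has three points, there are $g,g',g''$ of norm one such that $g$ is supported in $O$, $g'$ is supported in $O'$, and the support of $g''$ meets neither of their supports. Then $p(f)=p(g)=p(g'')=p(g')=p(f')$. Call this common value $\lambda$.

Now let $\|f\|_\infty=\|f(x)\|=1$. Choose continuous $\chi,\chi':X\to[0,1]$ with disjoint supports, vanishing at $x$, each equal to $1$ on a non-empty open set. The function $(s,t)\mapsto p(f-s\chi f-t\chi'f)$ is affine on $[0,1]^2$. It equals $\lambda$ at $(1,0)$, $(0,1)$ and $(1,1)$. Hence $p(f)=\lambda$.
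\end{proof}

To separate $L$ from $\|\cdot\|_\infty$ we perturb maps near a single point. Let $x_0$ be a non-isolated point of $X$ and put $\varrho=d(\cdot,x_0)$. Choose points $x_k$, $k\ge2$, such that the numbers $r_k=\varrho(x_k)$ satisfy $0<r_{k+1}\le e^{-6k}r_k$. Define
\begin{equation}\label{bumps}
\begin{split}
b_k&=\bigl((1-\tfrac1k)r_k-d(\cdot,x_k)\bigr)^+,\\
\chi_k&=\min\bigl\{1,\bigl(2-\tfrac1k|\log(\varrho/r_k)|\bigr)^+\bigr\},\qquad \chi_k(x_0)=0.
\end{split}
\end{equation}
The sets $\{\chi_k>0\}=\{e^{-2k}r_k<\varrho<e^{2k}r_k\}$ are pairwise disjoint and shrink to $x_0$. On $\{b_k>0\}$ we have
\[
r_k/k<\varrho<2r_k,\qquad b_k\le\varrho-r_k/k,\qquad\chi_k=1.
\]
Bumps and logarithmic cut-offs of this kind are standard tools; compare \cite{CJ} and \cite{Ka}.

\begin{lemma}\label{local}
\begin{enumerate}
\item For every bounded sequence $(c_k)$ in $E$, the pointwise sum $g=\sum_kb_k\otimes c_k$ satisfies $\limsup_k\|c_k\|\le L(g)\le\sup_k\|c_k\|$.
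\item There are numbers $\gamma_k\to0$, independent of $E$, with the following property. For $f\in\Lip(X,E)$, $t\ge0$ and a unit vector $e\in E$, put
\[
H_k(f,t)=f-\chi_k\cdot(f-f(x_0))+t\,b_k\otimes e.
\]
Then $\|H_k(f,t)-f\|_\infty\le\gamma_k(L(f)+t)$ and
\[
(1-\gamma_k)t\le L(H_k(f,t))\le(1+\gamma_k)\max\{L(f),t\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bounds in both parts come from the pairs $(x_k,x_0)$.

(1) Only pairs with $b_k(u)>0$ and $b_j(v)>0$, $j>k$, need an argument. For these, $2\varrho(v)\le r_k/k$, and so
\[
b_k(u)+b_j(v)\le\varrho(u)-r_k/k+\varrho(v)\le\varrho(u)-\varrho(v)\le d(u,v).
\]

(2) We may assume that $f(x_0)=0$, so that $\|f(u)\|\le L(f)\varrho(u)$. The uniform estimate follows at once. If $0<\varrho(u)\le\varrho(v)$, then $|\chi_k(u)-\chi_k(v)|\le d(u,v)/(k\varrho(u))$. It follows that $L((1-\chi_k)f)\le(1+1/k)L(f)$. This settles the pairs on which $b_k$ vanishes.

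Let $b_k(u)>0$. If $\chi_k(v)=1$, the increment of $H_k(f,t)$ between $u$ and $v$ is at most $t\,d(u,v)$. Otherwise $b_k(v)=0$, and the increment is at most $t\varrho(u)+L(f)\varrho(v)$. In this case the smaller of $\varrho(u),\varrho(v)$ is at most $ke^{-k}$ times the larger. Hence
\[
\varrho(u)+\varrho(v)\le\frac{1+ke^{-k}}{1-ke^{-k}}\,d(u,v),
\]
which completes the proof.
\end{proof}

\begin{theorem}\label{summand}
Let $X$ be an infinite compact metric space, and let $\cV$ be $\Lip(X,E)$ or, more generally, an ultraproduct of spaces $\Lip(X,E_n)$. If $p,q$ are seminorms on $\cV$ with $p+q=\|\cdot\|_L$, then
\[
p=\lambda\|\cdot\|_\infty+\mu L
\]
for some $\lambda,\mu\in[0,1]$.
\end{theorem}

\begin{proof}
Fix a unit vector $e\in\wh E$. Applying Lemma \ref{local}(2) in each coordinate, we obtain elements $H_k(f,t)\in\cV$ with the same estimates. They depend additively on $(f,t)$. Passing to a subsequence, we may assume that $p(b_k\otimes e)\to\mu$. Then $q(b_k\otimes e)\to1-\mu$.

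\medskip\noindent{\bf Step 1.} \emph{For $f\in\cV$ and $t\ge L(f)$ we have}
\begin{equation}\label{limit}
\lim_kp(H_k(f,t))=p(f)-\mu L(f)+\mu t.
\end{equation}
The differences $H_k(f,t)-f$ are bounded in $\cV$ and have disjoint supports. At most two of them are non-zero on any given pair of points, so all their finite signed sums are bounded. Hence $H_k(f,t)\to f$ weakly.

Put $h_k=H_k(f,L(f))$. By weak lower semicontinuity, $\liminf p(h_k)\ge p(f)$ and $\liminf q(h_k)\ge q(f)$. By Lemma \ref{local}, $\|h_k\|_L\to\|f\|_L$. Therefore $p(h_k)\to p(f)$ and $q(h_k)\to q(f)$. Since $H_k(f,t)=h_k+(t-L(f))b_k\otimes e$, we get
\begin{align*}
\limsup p(H_k(f,t))&\le p(f)+\mu(t-L(f)),\\
\limsup q(H_k(f,t))&\le q(f)+(1-\mu)(t-L(f)).
\end{align*}
The right sides add up to $\|f\|_\infty+t$, which is $\lim_k\|H_k(f,t)\|_L$. So both sequences converge to these bounds.

\medskip\noindent{\bf Step 2.} \emph{The functions $p_0=p-\mu L$ and $q_0=q-(1-\mu)L$ are seminorms.}
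Given $f,g$, put $t=L(f)$ and $s=L(g)$. Then $t+s\ge L(f+g)$, and \eqref{limit} gives
\[
p_0(f+g)=\lim_kp\bigl(H_k(f,t)+H_k(g,s)\bigr)-\mu(t+s)\le p_0(f)+p_0(g).
\]
Since $p_0$ is absolutely homogeneous, it is a seminorm. The same applies to $q_0$.

Now $p_0+q_0=\|\cdot\|_\infty$. Thus $p_0$ and $q_0$ induce seminorms on $C(X,\wh E)$ with the same sum, and Lemma \ref{supnorm} gives $p_0=\lambda\|\cdot\|_\infty$.
\end{proof}

\section{Isometric embeddings of $\Lip(X,E)$}\label{sec:into}

\begin{proof}[Proof of Theorem \ref{into}]
(1) Apply Theorem \ref{summand} to $p(f)=\|Tf\|_\infty$ and $q(f)=L(Tf)$.

(2) Fix a unit vector $e\in E$. By \eqref{mix}, $\mu=\lim_k\|T(b_k\otimes e)\|_\infty$. For $y\in Y$, Lemma \ref{local}(1) shows that
\[
(c_k)\mapsto T\Bigl(\sum_kc_kb_k\otimes e\Bigr)(y)
\]
is a bounded operator from $\ell_\infty$ to $F$. By a theorem of Rosenthal \cite{Ro}, such an operator maps the unit vectors to a norm null sequence unless $F$ contains a copy of $\ell_\infty$. Hence $T(b_k\otimes e)\to0$ pointwise. These maps are $1$-Lipschitz and $Y$ is compact, so the convergence is uniform. Thus $\mu=0$, and $\lambda>0$ because $T$ is injective.

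(3) We now have $\|Tf\|_\infty=\lambda\|f\|_\infty$, and we follow the method of \cite{Ho} and \cite{Ca2}. For $x\in X$ let $P_x$ be the set of Lipschitz functions $\phi:X\to[0,1]$ with $\phi(x)=1$. Put
\begin{equation}\label{Zx}
Z_x=\{y\in Y:\|T(\phi\otimes e)(y)\|=\lambda\text{ for all }\phi\in P_x\}.
\end{equation}
The mean of $\phi_1,\dots,\phi_m\in P_x$ lies in $P_x$. At a point where its image has norm $\lambda$, every $T(\phi_i\otimes e)$ has norm $\lambda$. By compactness, $Z_x\neq\emptyset$. This does not use strict convexity.

Let $z\in Z_x$, $f(x)=0$ and $\|f\|_\infty\le1$. As in \cite{Oi}, consider $\phi=1-\|f(\cdot)\|$. Then $\phi\in P_x$ and $\|\phi\otimes e\pm f\|_\infty\le1$. Hence $\|T(\phi\otimes e)(z)\pm Tf(z)\|\le\lambda$, and strict convexity gives $Tf(z)=0$. Consequently, for all $f$,
\[
Tf(z)=A_zf(x),\qquad\text{where }A_zv=T(1\otimes v)(z).
\]
Clearly $\|A_z\|=\|A_ze\|=\lambda$. The formula also shows that the sets $Z_x$ are disjoint.

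Put $Z=\bigcup_xZ_x$, and let $\varphi=x$ on $Z_x$. For $z,z'\in Z$ and $f=d(\cdot,\varphi(z))\otimes e$ we have
\[
\lambda\,d(\varphi(z),\varphi(z'))=\|Tf(z')-Tf(z)\|\le(1+\diam X)\,d(z,z').
\]
So $\varphi$ is a Lipschitz surjection. Finally, let $z_k\in Z$, $z_k\to z$ and $\varphi(z_k)\to x$. Then $\|T(\phi\otimes e)(z)\|=\lim\lambda\phi(\varphi(z_k))=\lambda$ for all $\phi\in P_x$. Hence $Z$ is closed.
\end{proof}

For the construction of embeddings we use the following result of Lee and Naor \cite{LN}; see \cite{BDS} for this formulation. If $K$ is a compact doubling subset of a metric space $S$, then there are probability measures $m_y$ on $K$, $y\in S$, such that $m_y=\delta_y$ for $y\in K$ and $y\mapsto m_y$ is Lipschitz for the $1$-Wasserstein distance.

\begin{proof}[Proof of Theorem \ref{exist}]
(1) Let $T$ be an isometric embedding. By Theorem \ref{into}, $\|Tf\|_\infty=\lambda\|f\|_\infty$ with $\lambda>0$. Fix a unit vector $e$, and choose $y(x)$ in the set $Z_x$ of \eqref{Zx}.

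For each $x$ there is $r(x)>0$ such that $\|T(\phi\otimes e)(y(x))\|\le\lambda/2$ whenever $\phi$ is Lipschitz, $|\phi|\le1$, and the closed support of $\phi$ lies in $B(x,r(x))\setminus\{x\}$. Otherwise we could find counterexamples $\phi_k$ with disjoint supports. The vectors $T(\phi_k\otimes e)(y(x))$ would have bounded signed sums and would not tend to $0$. By the theorem of Bessaga and Pe\l czy\'nski \cite{BP}, $F$ would then contain a copy of $c_0$.

Let $0<t=d(x,x')<r(x)/2$, and take $\phi=(1-2d(\cdot,x')/t)^+$. The map $T(\phi\otimes e)$ has norm $\lambda$ at $y(x')$ and norm at most $\lambda/2$ at $y(x)$. So $\lambda/2\le(1+2/t)\,d(y(x),y(x'))$, and therefore
\[
d(x,x')\le2\lambda^{-1}(2+\diam X)\,d(y(x),y(x')).
\]
For each $j$, divide $\{x:r(x)\ge1/j\}$ into finitely many sets of diameter less than $1/(2j)$. On each of them $x\mapsto y(x)$ has a Lipschitz inverse.

(2) Let $\varphi:Z\to X$ be a Lipschitz surjection. There is a Lipschitz family $(m_y)_{y\in Y}$ of probability measures on $X$ with $m_z=\delta_{\varphi(z)}$ for $z\in Z$. If $Y$ is doubling, apply the quoted result to $Z\subset Y$ and push forward by $\varphi$. If $X$ is doubling, embed $X$ in $\ell_\infty$, extend $\varphi$ to a Lipschitz map $Y\to\ell_\infty$, and apply it to $X\subset\ell_\infty$.

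Let $y_0\notin Z$ be non-isolated, and put $\delta=d(y_0,Z)$. Choose a Lipschitz function $\chi:Y\to[0,1]$ equal to $1$ on $Z$ and to $0$ on $B(y_0,\delta/2)$. The operator
\[
Rf(y)=\chi(y)\int f\,dm_y
\]
satisfies $\|Rf\|_\infty=\|f\|_\infty$ and $L(Rf)\le C\|f\|_L$ for some $C$. Fix $0<\lambda\le1/2$ with $\lambda C\le1/4$, and put $q(f)=(1-\lambda)\|f\|_\infty+L(f)$. Then $L(\lambda Rf)\le q(f)/2$.

Consider the functionals
\[
\nu(f)=(1-\lambda)u^*(f(x))+v^*\Bigl(\frac{f(a)-f(b)}{d(a,b)}\Bigr).
\]
Here $x$ and $a\neq b$ run through a countable dense subset of $X$. The functionals $u^*,v^*$ run through a countable subset of $\B(E^*)$ whose real parts norm $E$. List these $\nu$ as a sequence $(\nu_k)$ in which each occurs infinitely often. Then
\[
\sup_k|\nu_k(f)|=\limsup_k|\nu_k(f)|=q(f),\qquad|\nu_k(f)|\le C_k\|f\|_\infty.
\]
Form the functions $b_k$ of \eqref{bumps} in $Y$ around $y_0$, with $r_k$ so small that $C_kr_k\le\lambda$ and $12r_k\le\delta$. For a unit vector $e\in E$ define
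\begin{equation}\label{T}
Tf=\lambda Rf+\sum_k\nu_k(f)\,b_k\otimes e.
\end{equation}

The terms have disjoint supports, so $\|Tf\|_\infty=\lambda\|f\|_\infty$. On $B(y_0,\delta/2)$ the Lipschitz constant of $Tf$ is exactly $q(f)$, by Lemma \ref{local}(1). On the set where all $b_k$ vanish it is at most $q(f)/2$. In the remaining case $b_k(u)>0$ and $v\notin B(y_0,\delta/2)$, and
\[
\|Tf(u)-Tf(v)\|\le q(f)\bigl(r_k+\tfrac12d(v,y_0)\bigr)\le q(f)\bigl(d(v,y_0)-2r_k\bigr)\le q(f)\,d(u,v).
\]
Hence $L(Tf)=q(f)$, and $T$ is an isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
(1) Necessity follows from Theorem \ref{into}(3). Conversely, $Y$ is a finite union of closed sets each of which is bi-Lipschitz equivalent to a subset of $\mathbb R^{\dim Y}$. Place disjoint bi-Lipschitz copies of these sets in a small coordinate ball. Their union is a proper closed subset of $Y$ which maps onto $Y$ by a Lipschitz map. Now Theorem \ref{exist}(2) applies. The same construction shows that a compact manifold of dimension at most $\dim Y$ is a Lipschitz image of a closed subset of $Y$. One of larger dimension is not, since Lipschitz maps do not increase $\dim_H$.

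(2) The space $C_s$ is doubling, and its Hausdorff and box dimensions equal $s$. So Theorem \ref{exist}(1) gives one inequality. Let $s<\dim_HY$, and let $y_0\in Y$ be non-isolated. Some closed set $Y'\not\ni y_0$ has $\dim_HY'>s$. Balka and Keleti \cite{BK} proved that if $A,B$ are compact metric spaces and $\dim_HA$ exceeds the upper box dimension of $B$, then $B$ is a Lipschitz image of a compact subset of $A$. Apply this to $Y'$ and $C_s$, and use Theorem \ref{exist}(2).
\end{proof}

\section{Proof of Theorem \ref{stable}}\label{sec:stable}

In this section $\cU$ is a free ultrafilter, and $Y_n$ are infinite compact metric spaces of diameter at most $D$. We denote the ultraproducts of $\Lip(X,E_n)$ and $\Lip(Y_n,F_n)$ by $\cV$ and $\cW$.

\begin{prop}\label{ultra}
Let $U:\cV\to\cW$ be a surjective linear isometry.
\begin{enumerate}
\item $U$ preserves both $\|\cdot\|_\infty$ and $L$. There is a surjective linear isometry $V:\wh E\to\wh F$ with $U(1\otimes e)=1\otimes Ve$.
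\item For every extreme point $w^*$ of $\B(\wh F^*)$ there is a surjective isometry $\psi:\wh Y\to X$ such that, with $v^*=w^*\circ V$,
\begin{equation}\label{rep}
w^*(Uf(y))=v^*(f(\psi(y))),\qquad f\in\cV,\ y\in\wh Y.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Theorem \ref{summand}, $U$ satisfies \eqref{mix}. The space $\cW$ contains a non-zero element with $L=0$, so $\lambda=1$ or $\mu=1$. Each $Y_n$ has arbitrarily close pairs of points, so $\cW$ also contains a non-zero element with $\|\cdot\|_\infty=0$. Hence $\lambda=0$ or $\mu=0$. Thus $(\lambda,\mu)$ is $(1,0)$ or $(0,1)$.

Suppose it is $(0,1)$, so that $U$ interchanges the two seminorms. Let $a\neq b$ in $X$, and choose $f\in\cV$ with $\|f\|_\infty=\|f(a)\|=1$ and $f(b)=0$. Then $L(Uf)=1$. So $Uf=c+g$, where $c$ is constant and $\|g\|_\infty\le D$. The element $f'=U^{-1}g$ satisfies
\[
L(f')\le D,\qquad\|f-f'\|_\infty=L(c)=0.
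\]
Therefore $1=\|f'(a)-f'(b)\|\le D\,d(a,b)$. This is impossible for all pairs $a\neq b$ in an infinite compact space. Hence $U$ preserves both seminorms. In particular it maps the constants onto the constants, which defines $V$.

(2) Let $y\in\wh Y$. We claim that $\ell(g)=w^*(g(y))$ is an extreme point of the set of functionals on $\cW$ dominated by $\|\cdot\|_\infty$. Let $\ell=(\ell_1+\ell_2)/2$ with $\ell_1,\ell_2$ in this set. Since $w^*$ is extreme, $\ell_i=\ell$ on the constants.

Suppose that $g(y)=0$ and $\|g\|_\infty\le1$. Given $\delta>0$, choose a unit vector $w$ with $w^*(w)>1-\delta$, and put $h=(1-\|g(\cdot)\|)\otimes w\in\cW$. Then $\|h\pm g\|_\infty\le1$ and $\ell_i(h)>1-2\delta$. So $|\ell_i(g)|<2\delta$. Hence $\ell_i(g)=0$, and the claim follows.

Thus $\ell\circ U$ is extreme among the functionals on $\cV$ dominated by $\|\cdot\|_\infty$. The functionals $f\mapsto u^*(f(x))$, with $x\in X$ and $u^*\in\B(\wh E^*)$, form a weak$^*$ compact norming set. By Milman's theorem $\ell\circ U$ is one of them. Testing on constants gives $u^*=v^*$. This defines $\psi$ and proves \eqref{rep}.

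Since $U$ is surjective and preserves $L$,
\[
d(y,y')=\sup_{L(f)\le1}w^*\bigl(Uf(y)-Uf(y')\bigr)=d(\psi(y),\psi(y')).
\]
So the complete space $\wh Y$ embeds isometrically in $X$, and is compact. We can therefore repeat the argument for $U^{-1}$ and $v^*$. For each $x\in X$ it gives $y\in\wh Y$ with $v^*(f(x))=w^*(Uf(y))$ for all $f$. By \eqref{rep}, $x=\psi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Suppose that (1) fails. Then there are counterexamples $Y_n,E_n,F_n$ and maps
\[
\Phi_n:\B(\Lip(X,E_n))\to\B(\Lip(Y_n,F_n))
\]
which change distances by at most $\varepsilon_n$ and have $\varepsilon_n$-dense range, where $\varepsilon_n\to0$. They induce an isometry of $\B(\cV)$ onto $\B(\cW)$. By Mankiewicz's theorem \cite{Ma}, a surjective isometry between closed convex sets with non-empty interior extends to an affine isometry. Here the extension $U$ maps centre to centre, so it is linear.

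By Proposition \ref{ultra}, $\wh Y$ is isometric to $X$. Representatives of a finite $\delta$-net of $\wh Y$ form a $2\delta$-net of $Y_n$ for most $n$, with nearly the same mutual distances. Hence $\lim_\cU d_{GH}(X,Y_n)=0$.

Choose $y_n\in Y_n$ and define $V_n:\B(E_n)\to\B(F_n)$ by $V_n(e)=\Phi_n(1\otimes e)(y_n)$. These maps induce the surjective isometry $V:\B(\wh E)\to\B(\wh F)$. So for each $\delta>0$ and most $n$, the map $V_n$ changes distances by at most $\delta$ and has $\delta$-dense range. Hence $\lim_\cU d_{GH}(\B(E_n),\B(F_n))=0$, a contradiction.

For (2), argue in the same way with linear isomorphisms $\Phi_n$ such that $\|\Phi_n\|\le1$ and $\|\Phi_n^{-1}\|\to1$. Then $V_n$ is a linear contraction. For most $n$ it is bounded below by $1-\delta$, and $V_n(\B(E_n))$ is $\delta$-dense in $\B(F_n)$. For $\delta<1$ this forces $V_n$ to be surjective. Hence $\lim_\cU d_{BM}(E_n,F_n)=1$.
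\end{proof}

\section{Proof of Theorem \ref{diffeo}}\label{sec:diffeo}

Theorem \ref{stable} compares $M$ and $N$ at a fixed scale. We shall carry the comparison down to all scales by induction.

Let $m=\dim M$. Call a compact metric space \emph{$(\delta,r)$-flat} if each of its balls of radius $t\le r$ is at Gromov--Hausdorff distance less than $\delta t$ from the ball of radius $t$ in $\mathbb R^m$. We use the intrinsic Reifenberg theorem.

\begin{theorem}[Cheeger and Colding {\cite[Theorems A.1.2 and A.1.3]{CC}}]\label{reif}
There is $\delta_m>0$ such that two $(\delta_m,r)$-flat compact metric spaces at Gromov--Hausdorff distance less than $\delta_mr$ are homeomorphic. If both are Riemannian manifolds, they are diffeomorphic.
\end{theorem}

Fix $0<s_0\le\min\{1,\frac12\diam M\}$ such that $M$ is $(\delta_m/2,2s_0)$-flat. Suppose that Theorem \ref{diffeo} fails. Then there are counterexamples $N_n$ and isomorphisms
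\[
U_n:\Lip_\alpha(M,E_n)\to\Lip_\alpha(N_n,F_n),\qquad\|U_n\|\le1,\quad\|U_n^{-1}\|\to1.
\]
They induce a surjective linear isometry $U:\cV\to\cW$, to which Proposition \ref{ultra} applies. In particular $\lim_\cU d_{GH}(M,N_n)=0$. By Theorem \ref{reif}, it suffices to prove that $N_n$ is $(\delta_m,s_0)$-flat for most $n$.

We write $\sigma$ for the metrics of $M$ and $N_n$, so that $L$ refers to $\sigma^\alpha$. For distinct points $a,b$ and $t=\sigma(a,b)$, put
\[
\Delta_{ab}f=\frac{f(a)-f(b)}{t^\alpha},\qquad
\phi_{ab}=\frac{(t-\sigma(\cdot,a))^+-(t-\sigma(\cdot,b))^+}{2t^{1-\alpha}}.
\]
Then $\Delta_{ab}\phi_{ab}=1$, and $|\Delta_{uv}\phi_{ab}|\le\min\{\rho^{1-\alpha},\rho^{-\alpha}\}$, where $\rho=\sigma(u,v)/t$. Thus $L(\phi_{ab})=1$.

If $\Delta_{uv}\phi_{ab}\ge1-c$ with $c$ small, then $\rho=1+O(c)$. Hence $\phi_{ab}(u)-\phi_{ab}(v)\ge(1-O(c))t^\alpha$, and therefore
\begin{equation}\label{peak}
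\sigma(u,a)+\sigma(v,b)=O(c)\,\sigma(a,b).
\end{equation}
The implied constants depend only on $\alpha$. Fix $\theta\in(0,1)$ so small that for $c=\theta$ the right side of \eqref{peak} is at most $\sigma(a,b)/100$.

Given $a_n\in M$ and $0<s_n\le1$, the \emph{blow-up} $M^*$ is the pointed ultralimit of $(M,\sigma/s_n,a_n)$. It is a geodesic space whose closed balls are compact. We denote its metric by $\sigma^*$. For $f\in\cV$ and $x,x'\in M^*$ put
\[
f[x,x']=\bigl(s_n^{-\alpha}(f_n(x_n)-f_n(x'_n))\bigr)\in\wh E,\qquad
\Delta_{xx'}f=\frac{f[x,x']}{\sigma^*(x,x')^\alpha}\quad(x\ne x').
\]
A \emph{dipole} is a functional $f\mapsto u^*(f[x,x'])$ with $x\ne x'$ and $u^*\neq0$. We identify it with the $\wh E^*$-valued measure $u^*(\delta_x-\delta_{x'})$.

A \emph{test map} is an element $(\phi_n)\otimes e$ of $\cV$ such that the functions $s_n^{-\alpha}\phi_n$ are uniformly bounded, uniformly Lipschitz for $\sigma/s_n$, and supported in balls $B(a_n,Cs_n)$ with $C$ fixed. A finitely supported measure of total mass zero is determined by its values on test maps.

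Finally, let $K(\cV)$ be the set of functionals on $\cV$ dominated by $L$. All these notions apply also to blow-ups $N^*$ of the spaces $N_n$ and to $\cW$, except that $N^*$ is only known to be complete. Since $U$ preserves $L$, its adjoint maps $K(\cW)$ onto $K(\cV)$.

The next lemma adapts the description of extreme points for H\"older spaces; see \cite{MWo} and \cite[Chapter 3]{We}.

\begin{lemma}\label{extreme}
The following statements hold for $\cV$, and likewise for $\cW$.
\begin{enumerate}
\item If $u^*$ is extreme in $\B(\wh E^*)$ and $x\ne x'$ lie in a blow-up, then $u^*\circ\Delta_{xx'}$ is extreme in $K(\cV)$.
\item Suppose that closed balls of the blow-up are compact. Then an extreme point of $K(\cV)$ either is a dipole or vanishes on all test maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u^*\circ\Delta_{xx'}=(\ell_1+\ell_2)/2$ with $\ell_i\in K(\cV)$. Let $\phi=(\phi_{x_nx'_n})$. Suppose that $\Delta_{xx'}f=0$ and $L(f)\le1$, and let $\delta>0$. By \eqref{peak} there is $c>0$ such that, for all sequences of pairs $(u,v)$, the inequality $|\Delta_{uv}\phi|\ge1-c$ implies $\|\Delta_{uv}f\|\le\delta$. Hence $L(\phi\otimes e\pm cf)\le1+c\delta$ for every unit vector $e$.

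Choose $e$ with $u^*(e)>1-c\delta$. Then $\ell_i(\phi\otimes e)>1-2c\delta$, so $|\ell_i(f)|\le3\delta$. Thus $\ell_i$ vanishes on the kernel of $\Delta_{xx'}$, and $\ell_i=u_i^*\circ\Delta_{xx'}$. Testing on $\phi\otimes e$ gives $\|u_i^*\|\le1$. Hence $u_i^*=u^*$.

(2) The functionals $u^*\circ\Delta_{bc}$, where $u^*\in\B(\wh E^*)$ and $(b,c)$ is any sequence of pairs of distinct points, are norming for $L$. By Milman's theorem, an extreme point $\ell$ is the weak$^*$ limit of a net $u_i^*\circ\Delta_{b_ic_i}$.

Suppose that $\ell(\phi\otimes e)\neq0$ for some test map. Then $|\Delta_{b_ic_i}\phi|$ is eventually bounded away from $0$. Since $0<\alpha<1$, this forces $b_i,c_i$ to lie in a fixed ball of the blow-up, at a distance from each other which is bounded away from $0$. Along a subnet, $b_i\to x$, $c_i\to x'\neq x$ and $u_i^*\to u^*$ weak$^*$. As $\Delta_{b_ic_i}f\to\Delta_{xx'}f$ in norm, $\ell=u^*\circ\Delta_{xx'}$.
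\end{proof}

The induction hypothesis must be a statement about a single operator $U_n$, whereas extreme functionals on an ultraproduct need not come from the coordinates. We therefore use a norm inequality.

\begin{definition}
Let $y\in N_n$ and $r>0$. The pair $(y,r)$ is \emph{matched} if there are $y_1,y_2\in N_n$, $a,a_1,a_2\in M$, $0<s\le s_0$ and a unit vector $e\in E_n$ such that
\[
\Bigl|\frac{\sigma(y,y_j)}r-\frac1j\Bigr|<\frac1{100},\qquad
\Bigl|\frac{\sigma(a,a_j)}s-\frac1j\Bigr|<\frac1{100}\qquad(j=1,2),
\]
and
\[
\Bigl\|\sum_{j=1}^2\Delta_{yy_j}U_n(\phi_{aa_j}\otimes e)\Bigr\|>2-\theta.
\]
\end{definition}

The use of three points excludes an exchange of variables. The step from pairs to points in the next proof is the familiar one from the isometric theory of Lipschitz-free spaces; see \cite{We} and \cite{CDT}.

\begin{lemma}\label{zoom}
Suppose that for most $n$ a pair in $N_n$ with radius $r_n\le s_0$ is matched. Denote the sequences of data by $y,y_j,a,a_j,e$ and $(s_n)$. Let $N^*$ be the blow-up at $y$ with scales $r_n$, and $M^*$ the blow-up at $a$ with scales $s_n$. Then there are a surjection $\psi:N^*\to M^*$, multiplying all distances by some $\kappa\in(0,2]$, and unit functionals $w^*,v^*$ such that
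\begin{equation}\label{similar}
w^*(\Delta_{pq}Uf)=v^*(\Delta_{\psi(p)\psi(q)}f),\qquad f\in\cV,\ p\neq q.
\end{equation}
\end{lemma}

\begin{proof}
Choose an extreme point $w^*$ of $\B(\wh F^*)$ which norms the sum in the definition. Both summands have norm at most one, so
\begin{equation}\label{witness}
w^*\bigl(\Delta_{yy_j}U(\phi_{aa_j}\otimes e)\bigr)\ge1-\theta,\qquad j=1,2.
\end{equation}
For $p\ne q$ in $N^*$ put $\ell_{pq}(f)=w^*(Uf[p,q])$. By Lemma \ref{extreme}, $\ell_{pq}$ is a non-zero multiple of an extreme point of $K(\cV)$. So it is a dipole or vanishes on all test maps.

By \eqref{witness} and \eqref{peak}, $\ell_{yy_j}$ is a dipole whose two support points lie within $\sigma^*(a,a_j)/100$ of $a$ and $a_j$. In particular $\ell_{yy_1}$ and $\ell_{yy_2}$ have different supports.

\medskip\noindent{\bf Step 1.} \emph{Every $\ell_{pq}$ is a dipole.}
Let $\ell_{pq}$ be a dipole and let $p'$ be a third point. Then $\ell_{pq}=\ell_{pp'}+\ell_{p'q}$. The two terms cannot both vanish on all test maps. If exactly one did, it would be a difference of two dipoles vanishing on all test maps, and hence zero, which is impossible. So both are dipoles. Starting from $\ell_{yy_1}$, we reach every pair in two such steps.

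\medskip\noindent{\bf Step 2.} \emph{Construction of $\psi$.}
Put $\nu_p=\ell_{py}$ for $p\neq y$. For $p\neq q$, the difference $\nu_p-\nu_q$ is a dipole. So either $\nu_p$ and $\nu_q$ have the same support, or their supports meet in exactly one point, at which their masses agree. Hence
\[
\nu_{y_j}=u^*(\delta_{x_j}-\delta_{x_0}),\qquad j=1,2,
\]
for distinct points $x_0,x_1,x_2$ and some $u^*\neq0$.

Let $p\notin\{y,y_1,y_2\}$. If the support of $\nu_p$ omitted $x_0$, it would be $\{x_1,x_2\}$, with mass $u^*$ at both points. This is impossible, as the total mass is zero. So the support contains $x_0$. It differs from the support of at least one $\nu_{y_j}$, and hence the mass at $x_0$ is $-u^*$. Thus, with $\psi(y)=x_0$ and $\psi(y_j)=x_j$, we obtain a map $\psi$ such that
\[
w^*(Uf[p,q])=u^*(f[\psi(p),\psi(q)]),\qquad p,q\in N^*.
\]
Taking suprema over $L(f)\le1$, we see that $\psi$ multiplies distances by $\kappa=\|u^*\|^{-1/\alpha}$. The position of the support of $\ell_{yy_1}$ gives $\kappa\le2$. With $v^*=u^*/\|u^*\|$ we have \eqref{similar}.

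\medskip\noindent{\bf Step 3.} \emph{The map $\psi$ is surjective.}
The complete space $N^*$ is similar to a subset of $M^*$, so its closed balls are compact. Also $v^*$ is extreme, because the functional in \eqref{similar} is extreme. Hence Steps 1 and 2 apply to the functionals $g\mapsto u^*((U^{-1}g)[x,x'])$, starting from the pairs $(x_1,x_0)$ and $(x_2,x_0)$. For each $x\in M^*$ they give $p\in N^*$ with $u^*(f[x,x_0])=w^*(Uf[p,y])$ for all $f$. Then $x=\psi(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diffeo}]
We first observe a converse to Lemma \ref{zoom}. Let $N^*$ be a blow-up at $y=(y_n)$ with scales $r_n$, and let $M^*$ have scales $s_n\le s_0$. Suppose that \eqref{similar} holds for a surjective similarity $\psi$ of ratio $\kappa$. If $t>0$ and $\kappa t\le1$, then $(y_n,tr_n)$ is matched for most $n$.

Indeed, put $a=\psi(y)$. Since $s_0\le\frac12\diam M$, there are $a_j\in M^*$ at distance $\kappa t/j$ from $a$. Choose $e$ with $v^*(e)>1-\theta/2$. Representatives of $\psi^{-1}(a_j)$, $a$, $a_j$ and $e$, together with $s=\kappa ts_n$, satisfy the definition for most $n$.

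By Proposition \ref{ultra}(2), the observation applies with $r_n=s_n=s_0$ and $\kappa=t=1$, for any choice of $y_n$. So for most $n$ all pairs $(y,s_0)$ are matched.

We claim that for most $n$ all pairs $(y,2^{-k}s_0)$, $k\ge0$, are matched. If not, then for most $n$ we can choose $y_n$ and $r_n=2^{-k_n}s_0$ such that $(y_n,r_n)$ is matched and $(y_n,r_n/2)$ is not. Lemma \ref{zoom} and the observation, with $t=1/2$, give a contradiction.

Finally, suppose that for most $n$ some ball $B(y_n,t_n)$, $t_n\le s_0$, violates $(\delta_m,s_0)$-flatness. Choose $r_n=2^{-k_n}s_0$ with $r_n/2\le t_n\le r_n$, and let $t=\lim_\cU t_n/r_n$. By the claim and Lemma \ref{zoom}, the blow-up $N^*$ is similar to $M^*$. In particular it is geodesic and its closed balls are compact. So the balls $B(y_n,t_n)$, rescaled by $1/r_n$, converge along $\cU$ to the closed ball of radius $t$ in $N^*$ centred at $(y_n)$.

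This ball is similar to a limit of rescaled balls of $M$ of radius $\kappa ts_n\le2s_0$. By the choice of $s_0$, it is within $\delta_mt/2$ of the Euclidean ball of radius $t$. This is a contradiction. Hence $N_n$ is $(\delta_m,s_0)$-flat for most $n$, and the proof is complete.
\end{proof}

\section{Concluding comments and remarks}\label{sec:end}

We first justify two statements made in the introduction. In \eqref{T}, take $\lambda=0$ and make $r_2$ small. Then $L(Tf)=\|f\|_L$ and $\|Tf\|_\infty\le r_2\|f\|_L$. So $\Lip(X)$ embeds almost isometrically in $\Lip(Y)$ for every infinite $Y$. If the $\nu_k$ are instead chosen to norm $\max\{\|\cdot\|_\infty,L(\cdot)\}$, the same formula is an exact isometry for the maximum norms.

Some hypothesis on $F$ is needed in Theorem \ref{into}(2) and Theorem \ref{exist}(1). If $F=\Lip(X,E)$, then the constant maps give an embedding with $\lambda=\mu=1$, for every $Y$.

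The bound on $\diam Y$ in Theorem \ref{stable} is also needed. If $Y$ consists of two copies of $X$ at a large distance $R$, then
\[
d_{BM}\bigl(\Lip(X,F\oplus_\infty F),\Lip(Y,F)\bigr)\le1+2/R.
\]

The conclusion of Theorem \ref{stable} cannot be improved to a homeomorphism. Cut the piece $[1-\delta,1]$ from $X=[0,1]$ and attach it at $1-2\delta$. This gives a tripod $Y$, with its length metric. On the moved piece replace $f$ by $f-f(1-\delta)+f(1-2\delta)$. The resulting isomorphism preserves $L$ and changes $\|f\|_\infty$ by at most $\delta L(f)$. Hence $d_{BM}(\Lip(X),\Lip(Y))\to1$ as $\delta\to0$. In particular, Theorem \ref{diffeo} does not extend verbatim to $\alpha=1$ and intervals.

Three questions remain. Does Theorem \ref{diffeo} hold for $\alpha=1$ and arbitrary range spaces when $\dim M\ge2$? Our proof uses $\alpha<1$ in Lemma \ref{extreme}. What is the exact criterion for $\Lip(X)\hookrightarrow\Lip(Y)$ when $Y$ is an arbitrary compact space? Finally, the proof of Theorem \ref{stable} gives no explicit value of $\varepsilon$, and it would be interesting to find one.

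\end{document}
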